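# A short proof of the structural stability of cylindrical supersonic Euler–Poisson flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved that radial supersonic solutions of the steady Euler–Poisson system are structurally stable among three-dimensional potential flows and among axisymmetric flows with vorticity. We derive both theorems from a single contraction, which alternates between the Poisson equation and the Euler equations in symmetric hyperbolic form. The proof is self-contained apart from basic functional analysis and Sobolev calculus. It also gives stability among three-dimensional flows with vorticity, which Wang and Zhang left open.

## 1. Introduction

### 1.1 The problem

Let $(r,\theta,z)$ be cylindrical coordinates, and let $U=(U_1,U_2,U_3)$ be the cylindrical components of the velocity $u$. Fix $\gamma>1$ and put
$$P=e^S\rho^\gamma,\qquad c^2=\frac{\gamma P}{\rho},\qquad K=\frac{|U|^2}{2}+\frac{c^2}{\gamma-1}-\Phi .$$
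On scalars, $\nabla=(\partial_r,r^{-1}\partial_\theta,\partial_z)$ and $D=U\cdot\nabla$. The steady Euler–Poisson system is
$$\operatorname{div}(\rho u)=0,\qquad \rho(u\cdot\nabla)u+\nabla P=\rho\nabla\Phi,\qquad DK=0,\qquad \Delta\Phi=\rho-b. \tag{1}$$

**The background.** Fix $r_0,b_0,\rho_0,U_0>0$ and $S_0,E_0\in\mathbb R$ with $U_0^2>\gamma e^{S_0}\rho_0^{\gamma-1}$. The background is the radial solution with $b=b_0$, $S=S_0$, $U=(\bar U(r),0,0)$ and $\bar\rho=r_0\rho_0U_0/(r\bar U)$, where
$$(\bar U^2-\bar c^2)\bar U'=\bar U\Big(\bar\Phi'+\frac{\bar c^2}{r}\Big),\qquad (r\bar\Phi')'=r(\bar\rho-b_0),\qquad (\bar U,\bar\Phi,\bar\Phi')(r_0)=(U_0,0,E_0).$$
This ODE has a smooth solution with $\bar U>\bar c$ on some interval $[r_0,r_0+L_0]$, and we take $L_0\le1$. Its Bernoulli function is a constant $K_0$. Put $\bar\phi(r)=\int_{r_0}^r\bar U$.

**The nozzle.** Fix $\theta_0\in(0,\pi/2)$. For $r_1=r_0+L$ let
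$$\Omega=(r_0,r_1)\times(-\theta_0,\theta_0)\times(-1,1),\qquad \mathcal N=(r_0,r_1)\times(-1,1).$$
The *walls* are $\theta=\pm\theta_0$ and $z=\pm1$. For axisymmetric ($\theta$-independent) flows the domain is $\mathcal N$, and the only walls are $z=\pm1$. On a wall, $(\partial_n,U_n)$ means $(\partial_\theta,U_2)$ or $(\partial_z,U_3)$ respectively. The boundary conditions are
$$(U,K,S,\partial_r\Phi)=(U_{en},K_{en},S_{en},E_{en})\ \text{ at } r=r_0,\qquad \Phi=\Phi_{ex}\ \text{ at } r=r_1, \tag{2}$$
$$U_n=\partial_n\Phi=0\ \text{ on the walls}. \tag{3}$$

At a given wall, call $U_n$ and $U_{n,en}$ *odd*, and call all other unknowns and data *even*. A quantity $f$ of stated class $C^k$ or $H^k$ is *compatible* if at each wall $\partial_n^jf=0$ for all odd $j<k$ when $f$ is even, and for all even $j<k$ when $f$ is odd.

Let $\sigma$ be the sum of the norms, in the classes stated below, of the differences between the data and their background values.

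**Theorem 1.** *There is $L_*\in(0,L_0]$, depending only on the background and $\theta_0$, with the following property. For each $L\in(0,L_*]$ there are $\sigma_*,\eta_*,\kappa,C>0$, depending also on $L$, such that the following hold for all compatible data with $\sigma\le\sigma_*$.*

**(A) Potential flow.** *Let $b\in C^2$, $U_{1,en}\in C^3$ and $E_{en},\Phi_{ex}\in C^4$. Then the system*
$$\operatorname{div}(\rho\nabla\phi)=0,\qquad \Delta\Phi=\rho-b\qquad\text{in }\Omega,$$
*where $\rho$ is determined by $U=\nabla\phi$, $K=K_0$, $S=S_0$, has a solution satisfying (3), with $(\phi,\partial_r\phi,\partial_r\Phi)=(0,U_{1,en},E_{en})$ at $r_0$ and $\Phi=\Phi_{ex}$ at $r_1$. It obeys*
$$\|(\phi-\bar\phi,\Phi-\bar\Phi)\|_{H^4(\Omega)}\le C\sigma .$$

**(B) Axisymmetric flow.** *Let the data be independent of $\theta$, with $b\in C^2$, $U_{1,en}\in C^3$ and all other data in $C^4$. Then (1)–(3) has an axisymmetric solution in $\mathcal N$ with*
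$$\|(U_1-\bar U,U_3)\|_{H^3(\mathcal N)}+\|\Phi-\bar\Phi\|_{H^4(\mathcal N)}\le C\sigma,$$
$$\|(U_2,K-K_0,S-S_0)\|_{H^4(\mathcal N)}\le C\|(U_{2,en},K_{en}-K_0,S_{en}-S_0)\|_{C^4}. \tag{4}$$

**(C) General flow.** *Let $b\in C^2$, $U_{en},K_{en},S_{en}\in C^3$ and $E_{en},\Phi_{ex}\in C^4$. Then (1)–(3) has a solution in $\Omega$ with*
$$\|(U_1-\bar U,U_2,U_3,K-K_0,S-S_0)\|_{H^3(\Omega)}+\|\Phi-\bar\Phi\|_{H^4(\Omega)}\le C\sigma .$$

*In each case the solution is compatible, and $\rho>0$, $U_1>0$, $U_1^2-c^2\ge\kappa$ up to the boundary. It is the only solution with $(U,K,S)\in C^1$ and $\Phi\in C^2$ on the closed domain for which $(U,K,S,\Phi)$ is within $\eta_*$ of the background in $C^1$.*

Parts (A) and (B) contain Theorems 2.4 and 2.6 of Wang and Zhang [WZ1]. The statements correspond as follows.

- Those theorems assert the existence of an exit radius $\bar r_1\le r_0+R_0-\epsilon_0$ below which stability holds. Take $\bar r_1=r_0+\min\{L_*,R_0-\epsilon_0\}$. We do not compare the numerical sizes of the thresholds given by the two proofs.
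- Our compatibility conditions on data and solutions are exactly theirs. Their Hölder estimates follow by Sobolev embedding.
- In [WZ1] uniqueness is proved among solutions obeying the stated Sobolev estimates. For small $\sigma_*$ our uniqueness class contains all such solutions.
- Their phrase "with nonzero vorticity" means that irrotationality is not imposed. In (B) the vorticity is nonzero, for instance, whenever $U_{2,en}$ is not constant.
- The first display of the potential equation in [WZ1] omits a factor $1/r$ in the $\theta$-term. We use the correct equation, as their Section 3 does.

### 1.2 Previous work

Bae, Duan, Xiao and Xie [BDXX] proved stability of supersonic Euler–Poisson flows, with and without vorticity, in flat two-dimensional nozzles. Bae and Park [BP1, BP2] treated three-dimensional potential flows and axisymmetric rotational flows in straight nozzles. Divergent nozzles are studied in [DWX, P], spiral flows in [WZ2], and convergent nozzles in [XZ].

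The only previous proof of (A) and (B) that we know is the one in [WZ1]. It linearizes to a coupled second-order hyperbolic–elliptic system. That system is estimated with a multiplier solving a Riccati equation, and then solved by mollification, Galerkin approximation and the Fredholm alternative. Part (B) further uses a deformation–curl–Poisson decomposition and two nested fixed-point arguments. The sequel [WZ2] also uses a multiplier and a two-layer iteration. In three dimensions the decomposition loses a derivative, and (C) is posed as an open problem in [WZ1, Remark 2.7].

### 1.3 What is new

We never solve a coupled linear system, and the vorticity plays no part in the construction. In the unknowns $(P,U,S)$ the Euler equations are symmetric hyperbolic, with $r$ as time. Their source contains no derivatives of these unknowns, so no derivative is lost.

The potential acts on the flow through the force $\nabla\Phi$ and through the entrance pressure. The force is integrated over an interval of length $L$. The entrance value of $\Phi$ differs from the prescribed exit value by an integral over the same interval. Both effects therefore carry a factor $\sqrt L$, and one contraction suffices.

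This gives (A) and (B) together, and also (C), which to our knowledge is new. It also removes the upper bounds on $U_0$ and on the mass flux assumed in [WZ1].

The tools are classical. The energy method for symmetric systems is due to Friedrichs [F]. Bounding iterates in a high norm while contracting in a low norm follows Kato [K] and Majda [M]. Reflection across the walls, and the use of a stream function to gain a derivative, appear in [WZ1]. We use the stream function only after the solution has been constructed.

## 2. Two linear lemmas

Let $T=(\mathbb R/4\theta_0\mathbb Z)\times(\mathbb R/4\mathbb Z)$, with coordinates $y=(y_1,y_2)=(\theta,z)$, and let $Q=(r_0,r_1)\times T$. Write $\partial_j=\partial_{y_j}$, $\partial=(\partial_r,\partial_1,\partial_2)$, and
$$|f|_k=\|f\|_{H^k(T)},\qquad [f]_k=\operatorname*{ess\,sup}_{r_0<r<r_1}|f(r)|_k,\qquad \|f\|_k^2=\int_{r_0}^{r_1}|f(r)|_k^2\,dr .$$
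Thus $\int_{r_0}^{r_1}|f|_k\,dr\le\sqrt L\,\|f\|_k$. **Until Step 3 of Section 3, all constants are independent of $L\in(0,L_0]$.**

We use the following standard facts in dimension at most three [T, Chapter 13].

- $H^1\subset L^4$ and $H^2\subset C^0$.
- Multiplication $H^s\times H^k\to H^k$ is bounded for integers $s\ge2$ and $0\le k\le s$.
- *Moser's inequality.* If $N$ is smooth and $N(r,0)=0$, then $\|N(r,q)\|_{H^k}\le C\|q\|_{H^k}$. Here $q$ takes values in a fixed compact convex neighbourhood of $0$ on which $N$ is smooth.

**Lemma 2.** *Let $A,B_1,B_2$ be matrix functions on $Q$ with $W^{1,\infty}$ norms at most $M$. Assume that $A$ and $AB_j$ are symmetric and that $A\ge M^{-1}I$. Put $\mathcal L=\partial_r+\sum_jB_j\partial_j$, and consider the estimate*
$$[w]_k\le C_M\big(|w(r_0)|_k+\sqrt L\,\|\mathcal Lw\|_k\big). \tag{5}$$

*(a) It holds with $k=0$ for every $w\in H^1(Q)$.*

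*(b) Suppose also that $[B_j]_3\le M$. If $|g|_3+\|f\|_3<\infty$, then the problem $\mathcal Lw=f$, $w(r_0)=g$ has a unique solution in $H^1(Q)$, and (5) holds with $k=3$.*

*Proof.* For $\varepsilon>0$ let $\partial_j^\varepsilon$ be the centred difference quotient in $y_j$ with step $\varepsilon$, and let $\partial_j^0=\partial_j$. Put $\mathcal L^\varepsilon=\partial_r+\sum_jB_j\partial_j^\varepsilon$. Each $\partial_j^\varepsilon$ is skew-symmetric on $L^2(T)$. So for a symmetric Lipschitz matrix $G$,
$$2|\langle G\partial_j^\varepsilon v,v\rangle|=|\langle G\partial_j^\varepsilon v-\partial_j^\varepsilon(Gv),v\rangle|\le\operatorname{Lip}(G)\,|v|_0^2 .$$
Taking $G=AB_j$ gives, uniformly in $\varepsilon\ge0$,
$$\frac d{dr}\langle Av,v\rangle=\langle(\partial_rA)v,v\rangle+2\langle A\mathcal L^\varepsilon v,v\rangle-2\sum_j\langle AB_j\partial_j^\varepsilon v,v\rangle\le C\big(|v|_0+|\mathcal L^\varepsilon v|_0\big)|v|_0. \tag{6}$$
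With $\varepsilon=0$, Gronwall's inequality gives (a), and hence the uniqueness in (b).

For $\varepsilon>0$, the problem $\mathcal L^\varepsilon w^\varepsilon=f$, $w^\varepsilon(r_0)=g$ is a linear ODE in $H^3(T)$ with bounded coefficients. It is therefore solvable on $[r_0,r_1]$. For $|\alpha|\le3$,
$$\mathcal L^\varepsilon\partial_y^\alpha w^\varepsilon=\partial_y^\alpha f-\sum_j\sum_{0<\nu\le\alpha}\binom\alpha\nu\,\partial_y^\nu B_j\;\partial_y^{\alpha-\nu}\partial_j^\varepsilon w^\varepsilon .$$
Estimate the products with $|\nu|=1,2,3$ in $L^\infty\times L^2$, $L^4\times L^4$ and $L^2\times L^\infty$ respectively. The right side then has $L^2(T)$ norm at most $C(|f|_3+|w^\varepsilon|_3)$. Sum (6) over $v=\partial_y^\alpha w^\varepsilon$ and apply Gronwall's inequality to get
$$[w^\varepsilon]_3\le C\big(|g|_3+\sqrt L\|f\|_3\big).$$
By the equation, $w^\varepsilon$ is also bounded in $H^1(Q)$. A weak limit as $\varepsilon\to0$ solves the problem and inherits the bound. ∎

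**Lemma 3.** *Let $k\in\{0,2\}$, $\|f\|_k<\infty$ and $h_0,h_1\in H^{k+2}(T)$. The problem*
$$\Delta\Psi=f,\qquad \partial_r\Psi(r_0)=h_0,\qquad \Psi(r_1)=h_1$$
*has a unique solution in $H^2(Q)$, and*
$$\|\partial\Psi\|_{k+1}+\|\partial_r^2\Psi\|_k+[\partial\Psi]_k\le C\big(\|f\|_k+|(h_0,h_1)|_{k+2}\big),$$
$$[\Psi]_{k+1}\le|h_1|_{k+1}+\sqrt L\,\|\partial\Psi\|_{k+1}.$$
*If $k=2$ and $f\in H^2(Q)$, then $\|\Psi\|_{H^4(Q)}\le C(\|f\|_{H^2(Q)}+|(h_0,h_1)|_4)$.*

*Proof.* The bound on $[\Psi]_{k+1}$ follows from $\Psi(r)=h_1-\int_r^{r_1}\partial_r\Psi$. For the rest, subtract $h_1+(r-r_1)h_0$ to reduce to $h_0=h_1=0$.

On the space $\{\chi\in H^1(Q):\chi(r_1)=0\}$ we have $\|\chi\|_0\le L\|\partial_r\chi\|_0$. So the form $\int_Q\nabla\Psi\cdot\nabla\chi\;r\,dr\,dy$ is coercive there, uniformly in $L$. The Lax–Milgram lemma gives a unique weak solution, with $\|\partial\Psi\|_0\le C\|f\|_{-1}$.

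The coefficients depend only on $r$, so the problem commutes with powers of $\Lambda=(1-\partial_1^2-\partial_2^2)^{1/2}$. Solving with source $\Lambda^{k+1}f$ and applying $\Lambda^{-k-1}$ gives $\|\partial\Psi\|_{k+1}\le C\|f\|_k$. The equation
$$\partial_r^2\Psi=f-r^{-1}\partial_r\Psi-r^{-2}\partial_\theta^2\Psi-\partial_z^2\Psi$$
then bounds $\|\partial_r^2\Psi\|_k$, and the weak formulation gives $\partial_r\Psi(r_0)=0$. Integrating $\partial_r^2\Psi$ from $r_0$ and $\partial_r\partial_y\Psi$ from $r_1$ bounds $[\partial\Psi]_k$.

If $f\in H^2(Q)$, differentiating the equation once and twice in $r$ bounds $\|\partial_r^3\Psi\|_1$ and then $\|\partial_r^4\Psi\|_0$. ∎

## 3. The problem without walls

We now solve (1)–(2) on $Q$. The enthalpy $c^2/(\gamma-1)$ has differential $\rho^{-1}dP+\frac{P}{(\gamma-1)\rho}dS$. Hence the momentum equation is equivalent to Crocco's identity
$$u\times\operatorname{curl}u=\nabla K-\frac{P}{(\gamma-1)\rho}\nabla S. \tag{7}$$
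Its scalar product with $u$ shows that $DK=0$ may be replaced by $DS=0$. In that case $D\rho/\rho=DP/(\gamma P)$. So the first three equations of (1) are equivalent to
$$\begin{aligned}
\frac{DP}{\gamma P}+\partial_rU_1+\frac1r\partial_\theta U_2+\partial_zU_3&=-\frac{U_1}r,\\
\rho\,DU+\nabla P&=\rho\nabla\Phi+\frac\rho r\,(U_2^2,\,-U_1U_2,\,0),\\
DS&=0,
\end{aligned} \tag{8}$$
where $\rho=(Pe^{-S})^{1/\gamma}$ and $D$ acts componentwise.

In the unknown $v=(P,U_1,U_2,U_3,S)$, the matrices multiplying $\partial_rv$, $\partial_\theta v$ and $\partial_zv$ in (8) are symmetric. The first is
$$A=\begin{pmatrix}U_1/(\gamma P)&1\\1&\rho U_1\end{pmatrix}\oplus\operatorname{diag}(\rho U_1,\rho U_1,U_1).$$
The $2\times2$ block has determinant $U_1^2/c^2-1$, so $A$ is positive definite when $U_1>c$. The definition of $K$ can be solved for the pressure:
$$P=\Big(\frac{\gamma-1}\gamma\,e^{-S/\gamma}\big(K+\Phi-\tfrac12|U|^2\big)\Big)^{\gamma/(\gamma-1)}. \tag{9}$$
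Thus (2) prescribes $v(r_0)$ as a smooth function of the data and of $\Phi(r_0)$.

Subtract the background by setting $w=v-\bar v$, $\Psi=\Phi-\bar\Phi$, and
$$a=(U_{en},K_{en},S_{en})-(U_0,0,0,K_0,S_0),\quad \beta=b-b_0,\quad h_0=E_{en}-E_0,\quad h_1=\Phi_{ex}-\bar\Phi(r_1).$$
After multiplying (8) by $A^{-1}$, the problem (1)–(2) becomes the case $\tilde w=w$ of
$$\Delta\Psi=R(r,\tilde w)-\beta,\qquad \partial_r\Psi(r_0)=h_0,\qquad \Psi(r_1)=h_1, \tag{10}$$
$$\partial_rw+\sum_jB_j(r,\tilde w)\,\partial_jw=F(r,\tilde w,\partial\Psi),\qquad w(r_0)=W(a,\Psi(r_0)). \tag{11}$$
Here $R=\rho-\bar\rho$, and $F$ is $A^{-1}$ times the right side of (8), minus $\bar v'$. The function $W$ is given by (2) and (9).

We need only three properties of these functions.

1. $R$, $F$ and $W$ vanish when their arguments other than $r$ vanish, because the background is a solution.
2. $A(r,\tilde w)$ and $A(r,\tilde w)B_j(r,\tilde w)$ are symmetric.
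3. There is $\eta>0$ such that all these functions are smooth, with $P>0$ and $U_1>c$, on the compact set where $r_0\le r\le r_0+L_0$ and $|\tilde w|,|a|,|\Psi|,|\partial\Psi|\le\eta$.

Call a function $f$ on $Q$ *small* if it is Lipschitz and $|f|,|\partial f|\le\eta$.

**Proposition 4.** *There are $L_*,\tau_*>0$ with the following property. Suppose that $L\le L_*$ and*
$$\tau:=|a|_3+|(h_0,h_1)|_4+\|\beta\|_{H^2(Q)}\le\tau_* .$$
*Then (1)–(2) has exactly one solution on $Q$ (almost everywhere) with $w,\Psi$ small and $\Psi\in H^2(Q)$. It satisfies*
$$|w(r_0)|_3+\|w\|_{H^3(Q)}+\|\Psi\|_{H^4(Q)}\le C_L\,\tau .$$

*Proof.* For $\delta\in[0,1]$ let
$$X=\{\tilde w\text{ small}:\ [\tilde w]_3\le\delta\}.$$
This set contains $0$. It is complete for the metric $[\tilde w-\tilde w']_0$, since its defining bounds pass to weak limits. Given $\tilde w\in X$, we solve (10) for $\Psi$ and then (11) for $w$.

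**Step 1. The map $\tilde w\mapsto w$ preserves $X$.** Moser's inequality and Lemma 3 with $k=2$ give
$$\|\partial\Psi\|_3+\|\partial_r^2\Psi\|_2+[\partial\Psi]_2\le C(\tau+\delta),\qquad [\Psi]_3\le C(\tau+\sqrt L\,\delta). \tag{12}$$
So if $\tau+\delta$ is below a threshold independent of $L$, then $\Psi$ is small and $|a|\le\eta$. Lemma 2(b) applies to (11), with $M$ independent of $L$ and $\delta$. Together with Moser's inequality it gives
$$[w]_3\le C\Big(|a|_3+[\Psi]_3+\sqrt L\big(\|\tilde w\|_3+\|\partial\Psi\|_3\big)\Big)\le C_1(\tau+\sqrt L\,\delta). \tag{13}$$
The same bound holds for $|w(r_0)|_3$. Equation (11) now yields
$$[\partial_rw]_2\le C(\tau+\delta). \tag{14}$$
Require $C_1\sqrt{L_*}\le\frac12$ and take $\delta=2C_1\tau$. Then $[w]_3\le\delta$. If $\tau_*$ is small enough, (13) and (14) also show that $w$ is small. Hence $w\in X$.

**Step 2. Contraction and uniqueness.** Let $(\tilde w,\Psi,w)$ and $(\tilde w',\Psi',w')$ be any two triples of small functions satisfying (10)–(11), with $\Psi,\Psi'\in H^2(Q)$. Put $d=[\tilde w-\tilde w']_0$. Lemma 3 with $k=0$ gives
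$$\|\partial(\Psi-\Psi')\|_1\le Cd,\qquad [\Psi-\Psi']_1\le C\sqrt L\,d .$$
In particular $|(w-w')(r_0)|_0\le C\sqrt L\,d$. With $\mathcal L=\partial_r+\sum_jB_j(r,\tilde w)\partial_j$,
$$\mathcal L(w-w')=F(r,\tilde w,\partial\Psi)-F(r,\tilde w',\partial\Psi')-\sum_j\big(B_j(r,\tilde w)-B_j(r,\tilde w')\big)\partial_jw' .$$
Since $|\partial w'|\le\eta$, the right side has $\|\cdot\|_0$ norm at most $Cd$. By Lemma 2(a),
$$[w-w']_0\le C_2\sqrt L\;[\tilde w-\tilde w']_0 .$$
Require also $C_2\sqrt{L_*}\le\frac12$. Then the map has a fixed point in $X$, which solves (1)–(2). This step did not use the $H^3$ bound in the definition of $X$. Taking $\tilde w=w$ and $\tilde w'=w'$ therefore proves the stated uniqueness.

**Step 3. Radial derivatives.** From now on constants may depend on $L$. Put $q=(w,\partial_yw,\partial\Psi)$. Equation (11) has the form
$$\partial_rw=N(r,q),\qquad N\text{ smooth},\quad N(r,0)=0 .$$
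By (12)–(14), $[q]_2+\|\partial_rq\|_1\le C\tau$. Since $H^2(T)\cdot H^1(T)\subset H^1(T)$, the identity $\partial_r^2w=N_r+N_q\,\partial_rq$ gives $\|\partial_r^2w\|_1\le C\tau$. Hence $\|(w,\partial_yw)\|_{H^2(Q)}\le C\tau$.

The last assertion of Lemma 3 now gives $\|\Psi\|_{H^4(Q)}\le C\tau$. Thus $\|q\|_{H^2(Q)}\le C\tau$, and Moser's inequality gives $\|\partial_rw\|_{H^2(Q)}\le C\tau$. So $\|w\|_{H^3(Q)}\le C\tau$. ∎

## 4. Proof of Theorem 1

### 4.1 Walls, uniqueness, and part (C)

In case (A), complete the data by $U_{2,en}=U_{3,en}=0$, $K_{en}=K_0$ and $S_{en}=S_0$. In case (B) the value of $\theta_0$ is irrelevant, so fix it arbitrarily.

The problem on $Q$, and the notion of smallness, are invariant under translations in $\theta$ and under the two reflections
$$(\theta,U_2)\mapsto(2\theta_0-\theta,-U_2),\qquad (z,U_3)\mapsto(2-z,-U_3).$$
On $T$ these reflections fix exactly $\theta=\pm\theta_0$ and $z=\pm1$.

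In cases (A) and (C), extend the data so that they are invariant under both reflections. In case (B), extend them by the second reflection and keep them independent of $\theta$. A compatible $C^k$ datum extends to a function that is $C^{k-1}$ and piecewise $C^k$, hence in $H^k$. So $\tau\le C\sigma$, and Proposition 4 gives a solution on $Q$.

By uniqueness, this solution has all the symmetries of its data. In particular it is axisymmetric in case (B). The reflection symmetry gives (3) and compatibility, because an $H^1$ function that is odd across a wall has zero trace there. Property 3 gives $\rho>0$, $U_1>0$ and $U_1^2-c^2\ge\kappa$. Moser's inequality gives $\|K-K_0\|_{H^3(Q)}\le C\sigma$.

Now take any solution in the uniqueness class of Theorem 1. In case (A) it solves (1)–(3) with the completed data, by (7) and $\phi(r_0)=0$. Extend it to $Q$ in the same way as the data. By (3), the extension of $w$ is continuous and piecewise $C^1$, and that of $\Psi$ is $C^1$ and piecewise $C^2$. So $\Psi\in H^2(Q)$, and the equations hold almost everywhere. By (9), $w$ and $\Psi$ are small if $\eta_*$ is small enough. Proposition 4 then shows that this solution is the one constructed. The constructed solution itself lies in the uniqueness class once $\sigma_*$ is small, by Sobolev embedding.

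This proves (C), and uniqueness in all three cases. It remains to construct the potential in (A) and to prove (4).

### 4.2 Part (A)

If $f\in H^2(Q)$ satisfies $Df=0$ and $f(r_0)=0$, then $f=0$. Indeed $\operatorname{div}(f^2\rho u)=0$, so $\int_Tr\rho U_1f^2\,dy$ is independent of $r$.

This gives $K\equiv K_0$ and $S\equiv S_0$. By (7), $\operatorname{curl}u$ is then parallel to $u$:
$$\operatorname{curl}u=\lambda\rho u,\qquad \lambda=\frac{r^{-1}\partial_\theta U_3-\partial_zU_2}{\rho U_1}\in H^2(Q).$$
Taking the divergence gives $D\lambda=0$. Also $\lambda(r_0)=0$, since $U_2=U_3=0$ at the entrance. Hence $\operatorname{curl}u=0$.

Put $\phi(r,y)=\int_{r_0}^rU_1(s,y)\,ds$. From $\partial_\theta U_1=\partial_r(rU_2)$ and $\partial_zU_1=\partial_rU_3$ we get $\nabla\phi=U$. Therefore
$$\|\phi-\bar\phi\|_{H^4(Q)}\le C\|w\|_{H^3(Q)}\le C\sigma .$$
The function $\phi$ is even across every wall, so it is compatible. This proves (A).

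### 4.3 Part (B)

We work on $Q'=(r_0,r_1)\times T'$, where $T'=\mathbb R/4\mathbb Z$. The field $m=(-r\rho U_3,\;r\rho U_1)$ satisfies $\|m\|_{H^3(Q')}\le C$, and in particular is $C^1$. By the continuity equation, $m=(\partial_r\psi,\partial_z\psi)$ for a $C^2$ stream function $\psi$ on $[r_0,r_1]\times\mathbb R$. Put $\mu=\partial_z\psi(r_0,\cdot)$. The bound on $|w(r_0)|_3$ gives $\|1/\mu\|_{H^3(T')}\le C$.

We have $C^{-1}\le\partial_z\psi\le C$, and $\psi(r,z+4)-\psi(r,z)$ is constant. So the relation
$$\psi(r_0,\zeta(r,z))=\psi(r,z)$$
defines a $C^1$ diffeomorphism $(r,z)\mapsto(r,\zeta)$ of $\overline{Q'}$. It is the identity at $r=r_0$, and its Jacobian is bounded above and below.

Since $D\psi=0$, in the coordinates $(r,\zeta)$ we have $D=U_1\partial_r$. By (1), (8) and axisymmetry, $D$ annihilates $rU_2$, $K$ and $S$. Hence
$$(rU_2,\;K-K_0,\;S-S_0)=(r_0U_{2,en},\;K_{en}-K_0,\;S_{en}-S_0)\circ\zeta .$$
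It therefore suffices to show that
$$\|g\circ\zeta\|_{H^k(Q')}\le C\|g\|_{H^k(T')}\qquad\text{for }0\le k\le4 .$$

For $k=0$ this is a change of variables. For $1\le k\le4$, the chain rule gives
$$(\partial_r,\partial_z)(g\circ\zeta)=\big((g'/\mu)\circ\zeta\big)\,m .$$
Multiplication by $m$ is bounded on $H^{k-1}(Q')$, and multiplication by $1/\mu$ is bounded on $H^{k-1}(T')$. So the case $k-1$ implies the case $k$.

This proves (4), with the $H^4$ norm taken over all of $Q'$. Since $U_2,K,S$ are even across $z=\pm1$, their third $z$-derivatives also vanish there. The proof of Theorem 1 is complete. ∎
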